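\documentclass[prl,graphicx,amssymb]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{When photons cannot lie about where they have been}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vaidman [Phys. Rev. A {\bf 93}, 036103 (2016)] showed that the total intensity, proposed as a which-path witness by Bartkiewicz {\it et al.} [Phys. Rev. A {\bf 91}, 012103 (2015)], does not reproduce the weak trace of a photon. Other witnesses carried by the photon are also known to fail in particular interferometers. Here the reliable ones are characterized for passive markers with a finite-dimensional pointer and an adjustable phase. The total intensity determines the trace in every interferometer if and only if each pointer state is attenuated by some setting of the marker. Some measurement determines it in every coherent interferometer if and only if no pointer state passes all settings unchanged up to a phase. Vibrating mirrors can be deceived whatever the detector. A lossless witness is constructed which never exceeds the trace, even with noise, and which equals it at any coupling strength $\epsilon$ when the interferometer is coherent and its output modes are resolved. It needs of the order of $\epsilon^{-4}$ photons, and this order is optimal.
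\end{abstract}

\maketitle

More than a decade after the experiment of Danan {\it et al.} \cite{Danan}, it is still debated what a photon can tell about its own past. The experiment was meant to exhibit the weak trace which a pre- and post-selected photon leaves on its surroundings \cite{past}, but the record was written on the photon itself, by vibrating mirrors. Bartkiewicz {\it et al.} \cite{Bart} (BCJLSS) proposed to read this record from the total intensity instead of a quad-cell detector. Vaidman \cite{Comment} answered that the total intensity does not notice a single mirror standing in the only path, and that its spectrum disagrees with the trace in the nested interferometer.

The original readout has its limits too. Alonso and Jordan \cite{Jordan} found that a Dove prism produces a signal from a mirror at which the weak value of the path projector vanishes. Vaidman and Tsutsui \cite{VT} described such photons as lying, and further examples of false and missing signals were analyzed in \cite{Reznik,Reznik2,Lying}. In these works the record is justified when the rest of the interferometer is known not to act on the degree of freedom which carries it. Another line of work dispenses with this degree of freedom. Ogawa {\it et al.} \cite{Ogawa} obtained weak values from the response of the post-selection probability to small phase shifts and attenuations. Masiello {\it et al.} \cite{Masiello} showed that a phase shifter alone leaves two candidates for the weak value, and chose between them with a beam blocker.

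These are examples and sufficient conditions. I will give necessary and sufficient conditions for a witness to be right in {\it every} interferometer, the criteria (I) and (II) below. Before that, I will strengthen the negative results on vibrating mirrors. Afterwards, I will construct a reliable witness which absorbs no light and find the number of photons that reliability costs.

Consider single photons in a fixed input state. They pass through fixed, passive, linear optics and visit a location $X$ at most once. The optics may act in any way on the internal (non-path) degrees of freedom. Let $|f\rangle$ be the unnormalized internal state arriving at $X$, let $G$ be the evolution from $X$ to the output port, and let $|\alpha\rangle$ be the output due to the paths which avoid $X$. If an operator $V$ is applied at $X$, the output state is
\begin{equation}\label{out}
|\Psi(V)\rangle=|\alpha\rangle+GV|f\rangle .
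\end{equation}
Noise is included by counting the environment among the internal degrees of freedom, with neither $V$ nor the detector acting on it. I call the interferometer coherent if there is no such environment.

To define the trace, place at $X$ an external two-level probe with the coupling $e^{-i\theta{\bf P}_X\tau}$. Here ${\bf P}_X$ projects on the location, the Pauli operator $\tau$ flips the probe, and $0<\theta\leq\pi/2$. With $\epsilon=\sin\theta$, the output accompanying the flipped probe is $-i\epsilon G|f\rangle$. The probability that the photon is detected and the probe is flipped is therefore
\begin{equation}\label{trace}
{\rm prob}(X)=\epsilon^2T_X,\qquad T_X=\|Gf\|^2 .
\end{equation}
I will call $T_X$ the trace. For a single output mode it is the post-selection probability times $|({\bf P}_X)_w|^2$, whenever the weak value is defined. This probe senses the photon irrespective of its internal state, which is the standard by which photons are said to lie. Other probes are considered later.

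In the nested interferometer, one path goes by mirror $C$, and two paths go by $E$, then $A$ or $B$, then $F$. With the convention of the classical analysis in \cite{Comment}, their amplitudes are $(a_A,a_B,a_C)=(-1,e^{i\varphi},\kappa)/3$. The cases (a), (b) and (c) considered there have $(\varphi,\kappa)=(\pi,1)$, $(0,1)$ and $(0,0)$. Equation (\ref{trace}) gives
\begin{equation}\label{nested}
T_A=T_B=\frac19,\qquad T_C=\frac{\kappa^2}{9},\qquad T_E=T_F=\frac{|e^{i\varphi}-1|^2}{9},
\end{equation}
in agreement with the probabilities found in \cite{Comment}.

Let us begin with the witness of BCJLSS. The beam has the profile $e^{-y^2}$ and mirror $X$ shifts it by $d_X$. The shifts on the three paths are $y_A=d_E+d_A+d_F$, $y_B=d_E+d_B+d_F$ and $y_C=d_C$. The overlap of shifted Gaussians gives, for any amplitudes,
\begin{equation}\label{IT}
I_T=\sum_p|a_p|^2+2\sum_{p<q}{\rm Re}(a_p^*a_q)\,e^{-(y_p-y_q)^2/2}.
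\end{equation}
If only $X$ moves, $I_T$ changes by $-2{\rm Re}(\alpha^*\beta)(1-e^{-d_X^2/2})$, where $\beta$ is the sum of the amplitudes of the paths through $X$ and $\alpha$ is the sum of the others. The coefficient is nonzero only for $C,E,F$ in case (a), for $A$ in case (b), and for $A,B$ in case (c). These are the spectra of \cite{Comment}.

One might still hope to recover the trace, once the nested layout is known, from higher harmonics and combination frequencies, such as those studied for other signals in \cite{Wies}. This is impossible. Compare two tunings:
\begin{equation}\label{twins}
(a_A,a_B,a_C)=\tfrac16\,(1,\,-1,\,2\sqrt2)\qquad{\rm and}\qquad (a_A,a_B,a_C)=\tfrac16\,(\sqrt2+i,\,-\sqrt2+i,\,2).
\end{equation}
Both can be built, since $s=\sum_p|a_p|<1$. Split and recombine the beam with amplitudes $\sqrt{|a_p|/s}$, adjust the phases, and add a common attenuator with amplitude transmission $s$. In both tunings $\sum_p|a_p|^2=10/36$, and ${\rm Re}(a_p^*a_q)$ equals $-1/36$, $2\sqrt2/36$ and $-2\sqrt2/36$ for the pairs $AB$, $AC$ and $BC$. By (\ref{IT}), their total intensities coincide for all motions of all five mirrors. Yet $T_E=T_F=0$ in the first and $T_E=T_F=1/9$ in the second. No processing of the total intensity can decide, even within this layout, whether the trace is disconnected.

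When the optics is allowed to act on the profile, a better detector does not help. I will show that the record of {\it any} experiment with vibrating mirrors is compatible, up to a constant loss and to any desired accuracy, with {\it any} choice of the mirrors at which the trace vanishes.

Let $|\Psi(d)\rangle$ be the output of a given interferometer as a function of all the shifts, and pick a mirror $X$. Split the input into three equal beams, to be recombined with equal weights. The first goes through the given interferometer. The second is given a wide profile $e^{-y^2/R^2}$ and meets only the mirror $X$. It is then projected on the same profile and converted into a fixed vector $|\gamma\rangle$, $\|\gamma\|\leq1$. The third meets no vibrating mirror and is converted into $-|\gamma\rangle$. At $X$, the first two beams are kept apart by their profiles in the other transverse direction, on which the mirror does not act. For instance, raise the mode index of the first beam by one before the mirror, lower it afterwards, and use the freed mode for the second beam. The new output and the new trace are
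\begin{equation}\label{forge}
|\Psi'(d)\rangle=\frac13\left[|\Psi(d)\rangle+\left(e^{-d_X^2/2R^2}-1\right)|\gamma\rangle\right],\qquad T'_X=\frac19\|Gf+\gamma\|^2 .
\end{equation}
This output differs in norm by at most $d_X^2/6R^2$ from that of the given interferometer followed by an attenuator. For bounded shifts the difference vanishes as $R\to\infty$. However, $|\gamma\rangle=-G|f\rangle$ erases the trace at $X$, and if there was no trace, a unit vector $|\gamma\rangle$ creates one. The other traces are merely divided by 9. Repeating the construction for each mirror proves the claim.

Which ways of marking the photon, then, can be trusted? Let the marker at $X$ act on a finite-dimensional degree of freedom of the photon, the pointer. It is built from passive elements
\begin{equation}\label{elements}
e^{tL_k},\qquad t\geq0,\qquad L_k+L_k^\dagger\leq0,\qquad k=1,\dots,\ell ,
\end{equation}
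such as wave plates, absorbers and partial polarizers of adjustable strength $t$. The elements can be stacked in any order, and ${\cal G}$ denotes the set of their finite products, including 1. The marker also has a phase shifter, so its settings are $e^{i\xi}V$ with $V\in{\cal G}$. Each photon meets one known setting. To keep the interferometer working properly, only weak settings are used: $|\xi|$ plus the sum of all the strengths is below an arbitrarily small fixed number.

I call a measurement at the output {\it reliable} if any two interferometers which yield the same probabilities for all weak settings have the same $T_X$. No restriction is put on how the data are processed. Reliability is decided by the subspace of pointer states which the marker never attenuates,
\begin{equation}\label{S}
{\cal S}=\{|e\rangle:\ \|Ve\|=\|e\|\ \ {\rm for\ all}\ V\in{\cal G}\}=\bigcap_{V\in{\cal G}}\ker(1-V^\dagger V).
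\end{equation}

{\it (I) The total intensity is reliable if and only if ${\cal S}=\{0\}$. This holds whether or not noisy interferometers are admitted.}

{\it (II) For coherent interferometers, a reliable measurement exists if and only if ${\cal S}$ contains no common eigenvector of $L_1,\dots,L_\ell$. In that case, counting photons in any orthonormal basis of output modes is reliable.}

Necessity follows by extending Vaidman's example of a single mirror. Let $|e\rangle\in{\cal S}$ be a unit vector. One interferometer prepares the pointer in $|e\rangle$ and sends the photon to the output through $X$. Another prepares the same state and avoids $X$. Their traces are 1 and 0, but their total intensities are equal for all settings. If $|e\rangle$ is also a common eigenvector, the two outputs differ only by an overall phase, and no measurement distinguishes them.

For sufficiency, let $\Pi$ be the projector of an outcome. For each order of the elements, its probability $\|\Pi\Psi(e^{i\xi}V)\|^2$ is a real analytic function of $\xi$ and of the strengths. The weak settings therefore fix it for all settings. Its Fourier components in $\xi$ give, for every $V\in{\cal G}$, the two numbers
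\begin{equation}\label{data}
\|\Pi\alpha\|^2+\|\Pi GVf\|^2\qquad{\rm and}\qquad\langle\alpha|\Pi GV|f\rangle .
\end{equation}

Suppose that ${\cal S}=\{0\}$. Write ${\cal K}(V)=\ker(1-V^\dagger V)$, and choose $V\in{\cal G}$ for which this space has the least dimension. All settings are contractions, so ${\cal K}(V'V)\subseteq{\cal K}(V)$ for every $V'\in{\cal G}$, and by minimality the two spaces are equal. Thus $|e\rangle\in{\cal K}(V)$ implies $\|V'Ve\|=\|e\|=\|Ve\|$ for all $V'$. Then $V|e\rangle\in{\cal S}$, and so $\|e\|=\|Ve\|=0$. Since the dimension is finite, $\|V\|<1$. Now take $\Pi=1$. The first number in (\ref{data}), evaluated at $V^n$, tends to $\|\alpha\|^2$ as $n\to\infty$. Subtracting this limit from its value at the identity gives $T_X$. This proves (I).

To prove (II), suppose that two coherent interferometers with different traces yield the same probabilities in a basis $\{|m\rangle\}$. I will find a common eigenvector in ${\cal S}$. Put $a=\langle m|\alpha\rangle$ and $b(V)=\langle m|GV|f\rangle$, with primes for the second interferometer. Note that $b$ is a linear function on the matrices acting on the pointer. Since the traces differ, we can choose $m$ with $|b(1)|\neq|b'(1)|$. By (\ref{data}), for every $V\in{\cal G}$,
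\begin{equation}\label{pairs}
|a|^2+|b(V)|^2=|a'|^2+|b'(V)|^2,\qquad |a|^2|b(V)|^2=|a'|^2|b'(V)|^2 .
\end{equation}
Two pairs of numbers with the same sum and product coincide up to order. This is the twofold ambiguity met in \cite{Masiello}. The first equation at $V=1$ shows that $|a|\neq|a'|$, so the order is reversed for every $V$: $|b(V)|=|a'|$ and $|b'(V)|=|a|$. At least one of these constants is nonzero. Exchanging the interferometers if necessary, we have
\begin{equation}\label{const}
|b(V)|=c>0\qquad{\rm for\ all}\ V\in{\cal G}.
\end{equation}

Fix $V$ and $k$. The function $u(t)=b(Ve^{tL_k})$ is entire and of exponential type. The identity $u(t)\,[u(t^*)]^*=c^2$ holds for $t\geq0$, hence for all complex $t$, so $u$ has no zeros. By Hadamard's factorization theorem, such a function has the form $u(0)e^{\lambda t}$, and by (\ref{const}) $\lambda$ is imaginary. If $p$ is the characteristic polynomial of $L_k$, then $p(L_k)=0$ gives $p(d/dt)u=0$, so $\lambda$ is an eigenvalue of $L_k$. On the other hand, $\lambda=b(VL_k)/b(V)$ changes continuously when all the strengths in $V$ are scaled down to zero. It therefore has a value $\lambda_k$ independent of $V$, and
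\begin{equation}\label{char}
b\left(Ve^{t(L_k-\lambda_k)}\right)=b(V)\qquad{\rm for\ all}\ V\in{\cal G},\ t\geq0 .
\end{equation}

Choose $t>0$ with $t\|L_k-\lambda_k\|<2\pi$ for all $k$, and set
\begin{equation}\label{Q}
Q=\frac1\ell\sum_{k=1}^\ell e^{t(L_k-\lambda_k)} .
\end{equation}
Every power of $Q$ is a linear combination of elements of ${\cal G}$, so (\ref{char}) gives $b(Q^n(Q-1))=0$ for $n\geq0$. If $Q-1$ were invertible, its inverse would be a polynomial in $Q$, and we would get $b(1)=0$, contradicting (\ref{const}). Hence $Q|e\rangle=|e\rangle$ for some unit vector. The vectors $e^{t(L_k-\lambda_k)}|e\rangle$ have norm at most 1 and their mean is the unit vector $|e\rangle$, so each of them equals $|e\rangle$. The function $(e^z-1)/z$ has no zeros for $|z|<2\pi$. Thus $e^{t(L_k-\lambda_k)}-1$ is an invertible matrix times $L_k-\lambda_k$, and $L_k|e\rangle=\lambda_k|e\rangle$ for all $k$. Since the $\lambda_k$ are imaginary, $|e\rangle\in{\cal S}$. This proves (II).

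For an ordinary absorber ${\cal S}=\{0\}$, and this case of (I) is in substance the method of \cite{Ogawa,Masiello}. For a lossless marker ${\cal S}$ is the whole pointer space, so the total intensity always fails. If the lossless elements also commute, as polarization rotations about one axis do, every measurement fails. A partial linear polarizer alone also fails with every measurement, but together with a polarization rotator it makes even the total intensity reliable. Finally, (II) shows that absorption is unnecessary: rotations about two nonparallel axes of the Poincar\'e sphere suffice.

The proof used analytic continuation, which is not a practical way to treat data. For polarization there is a direct formula. Let $\sigma$ be either 1 or ${\bf n}\cdot\boldsymbol{\sigma}$, where ${\bf n}$ is a real unit vector and $\boldsymbol{\sigma}$ are the Pauli matrices of polarization. Apply at $X$ the operator $e^{\mp i\theta\sigma}=\cos\theta\mp i\epsilon\sigma$ with a random sign. This is a phase shift for $\sigma=1$ and a polarization rotation otherwise. Let the outcomes at the detector correspond to projectors $\Pi_m$ of any rank, with $\sum_m\Pi_m=1$. Averaging over the sign removes the cross term, so the probability of outcome $m$ is exactly
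\begin{equation}\label{J}
J_\sigma(m)=\|\Pi_m(\alpha+\cos\theta\,Gf)\|^2+\epsilon^2\|\Pi_mG\sigma f\|^2 .
\end{equation}
The first term does not depend on $\sigma$. The witness I propose is
\begin{equation}\label{W}
W_X=\sum_m\left[J_1(m)-\min_{\bf n}J_{{\bf n}\cdot\boldsymbol{\sigma}}(m)\right].
\end{equation}
From (\ref{trace}) and (\ref{J}),
\begin{equation}\label{Wid}
W_X={\rm prob}(X)-\epsilon^2\sum_m\min_{\bf n}\|\Pi_mG\,{\bf n}\cdot\boldsymbol{\sigma}f\|^2\ \leq\ {\rm prob}(X).
\end{equation}
No optical element, noise or poor resolution can make this witness report a trace which is not there. If the interferometer is coherent and $\Pi_m=|m\rangle\langle m|$, the minimized quantity is $|{\bf n}\cdot{\bf b}|^2$, where ${\bf b}=\langle m|G\boldsymbol{\sigma}|f\rangle$. In three dimensions there is always a unit vector orthogonal to both ${\rm Re}\,{\bf b}$ and ${\rm Im}\,{\bf b}$. Every minimum then vanishes, and
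\begin{equation}\label{exact}
W_X={\rm prob}(X)
\end{equation}
for every $\epsilon$. The output port may be dark, as it is in case (c).

The minimum requires no search. By (\ref{J}) and $|{\bf n}|=1$, we have $J_{{\bf n}\cdot\boldsymbol{\sigma}}(m)=\sum_{jk}K_{jk}n_jn_k$ with a real symmetric $3\times3$ matrix $K$, and the minimum is its least eigenvalue. If $P_j$ is the probability for the $j$th coordinate axis and $P_{jk}$ the probability for the bisector of two axes, then
\begin{equation}\label{K}
K_{jj}=P_j,\qquad K_{jk}=P_{jk}-\tfrac12(P_j+P_k).
\end{equation}
Together with $\sigma=1$, seven choices of $\sigma$ are enough.

As an example, take case (b) with the polarization counterpart of the Dove prism, cf. \cite{Lying}. The input is horizontal, $\sigma_z|h\rangle=|h\rangle$, and a half-wave plate $\sigma_z$ is inserted in arm $B$. The traces (\ref{nested}) are unchanged. At $E$, however,
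\begin{equation}\label{example}
G\,{\bf n}\cdot\boldsymbol{\sigma}|f\rangle=\tfrac13(\sigma_z-1)\,{\bf n}\cdot\boldsymbol{\sigma}|h\rangle=-\tfrac23(n_x+in_y)|v\rangle .
\end{equation}
The customary method, rotating with $\sigma_y$ and counting vertically polarized photons, gives a false signal $4\epsilon^2/9$ at $E$, four times that at $C$. The witness (\ref{W}) gives $W_E=W_F=0$ and $W_A=W_B=W_C=\epsilon^2/9$ without any knowledge of the plate.

The method extends in two ways. First, the probe may couple through $e^{-i\theta{\bf P}_XO\tau}$, where $O$ is any observable of the degrees of freedom other than polarization, for example the transverse momentum. It then flips, with the photon detected, with probability $\|G\sin(\theta O)f\|^2$. Use the settings $e^{\mp i\theta O\sigma}=\cos\theta O\mp i\sigma\sin\theta O$. Equation (\ref{J}) holds with $\cos\theta\,f$ replaced by $\cos(\theta O)f$ and $\epsilon f$ by $\sin(\theta O)f$, and the bound (\ref{Wid}) and the equality (\ref{exact}) follow as before.

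Second, probes may be present at all locations at once. In the eigenbasis of its $\tau$, each unobserved probe acts as an independent random phase $e^{\mp i\theta}$, a well-known equivalence \cite{SAI}. Apply such phases at the other locations and record their signs. For each choice of signs the interferometer remains coherent, so the mean of $W_X$ over the signs is the exact flip probability with all the probes in place. In the nested interferometer, averaging $\epsilon^2|e^{i\varphi}e^{\mp i\theta}-e^{\mp i\theta}|^2/9$ over the two independent signs gives
\begin{equation}\label{secondary}
{\rm prob}(E)={\rm prob}(F)=\frac{2\epsilon^2}{9}\left[1-(1-\epsilon^2)\cos\varphi\right].
\end{equation}
The witness thus also reproduces the higher-order trace $2\epsilon^4/9$ in cases (b) and (c).

Vaidman \cite{Comment} doubted the feasibility of the BCJLSS witness because its signal is of order $\epsilon^2$. The same is true of (\ref{W}). I will show that no witness of this kind which is valid for all interferometers can do better. Allow any pointer, of any dimension, and any contractions $V$ as settings, provided that the input internal state $|\chi\rangle$ is disturbed only a little:
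\begin{equation}\label{delta}
{\rm Re}\langle\chi|V|\chi\rangle\geq1-\delta .
\end{equation}
The settings in (\ref{J}), and an absorber with intensity loss $\epsilon^2$, have $\delta=1-\cos\theta\leq\epsilon^2$. Photons are sent one at a time, and each setting may depend on the earlier results at the output port.

Consider two interferometers, each consisting of a single path which ends with a filter on $|\chi\rangle$ and a 50\% attenuator. The first path goes through $X$ and the second does not, so the traces are $1/2$ and 0. A photon which arrives is always in the state $|\chi\rangle$, so only its arrival carries information. The arrival probabilities are $q=|\langle\chi|V|\chi\rangle|^2/2$ and $1/2$, and (\ref{delta}) gives $0\leq1-2q\leq2\delta$. Since $\ln x\leq x-1$, the relative entropy per photon is at most $(1-2q)^2\leq4\delta^2$. By the chain rule, it is at most $4N\delta^2$ for $N$ photons. Pinsker's inequality bounds the total variation distance by the square root of half the relative entropy, here by $\delta\sqrt{2N}$. Identifying each interferometer correctly with probability $2/3$ requires a distance of at least $1/3$. Hence, for $\delta\leq\epsilon^2$,
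\begin{equation}\label{lower}
N\geq\frac{1}{18\delta^2}\geq\frac{1}{18\epsilon^4}.
\end{equation}
An external probe, in contrast, registers a flip together with a detection with probability $\epsilon^2/2$ in the first interferometer and never in the second. For it, any $N\geq2\ln3/\epsilon^2$ is enough.

The witness (\ref{W}) attains the order of (\ref{lower}). Let the coherent interferometer have $M$ output modes, and send $N$ photons for each of the seven choices of $\sigma$. The mean absolute error of an observed frequency is at most $\sqrt{J_\sigma(m)/N}$. By the Cauchy-Schwarz inequality, its sum over $m$ is at most $\sqrt{M/N}$. For a given $m$, denote the errors of $J_1$, $P_j$ and $P_{jk}$ by $\eta_0$, $\eta_j$ and $\eta_{jk}$. The least eigenvalue of $K$ changes by at most the norm of the error of $K$. By (\ref{K}), the error of the $m$th term of (\ref{W}) is then at most $|\eta_0|+2\sum_j|\eta_j|+\sum_{j<k}|\eta_{jk}|$. The weights add up to 10, so the estimate $\widehat W_X$ satisfies
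\begin{equation}\label{upper}
\left\langle\left|\widehat W_X/\epsilon^2-T_X\right|\right\rangle\leq\frac{10}{\epsilon^2}\sqrt{\frac MN}.
\end{equation}
For fixed $M$, any fixed accuracy and confidence is reached with $N=O(\epsilon^{-4})$.

None of this contradicts the conclusions of \cite{Danan}, where the optics was known to leave the beam profile alone. Knowledge of this kind is what allows a commuting lossless marker to work, and to work with fewer photons than (\ref{lower}). Without it, criteria (I) and (II) say exactly which markers of the form (\ref{elements}) with a phase shifter remain reliable. I have not classified markers with infinite-dimensional pointers, nor treated repeated visits to the same marker. Whether the trace should be identified with the presence of the photon is a matter of interpretation which these results do not decide. They do show that the trace can be read from the photon alone, with no absorption and no knowledge of the elements inside a coherent interferometer.

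\end{document}
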